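\documentclass[prb,aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ce}{C_{\rm e}}
\newcommand{\bCe}{\bar C_{\rm e}}
\newcommand{\rmi}{{\rm i}}

\begin{document}
\title{Proof of Anomalously Slow Spin Relaxation in Exchange-Disordered Isotropic Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider isotropic Heisenberg chains with exchange parameters drawn uniformly from $[J-b,J+b]$. Exact diagonalization has suggested that they leave the conventional ergodic regime at $b\approx J$ without becoming many-body localized. We prove that spin relaxation in the thermodynamic limit is anomalous for all $b\geq J$ and every spin length. At infinite temperature the autocorrelation of an end spin is not $O(t^{-a})$ for any $a>(5-\sqrt{17})/2\approx0.438$, whereas diffusion requires $a=1/2$. This holds for the disorder average and for almost every sample. Relaxation in the bulk is subdiffusive as well, unless the end spin of almost every sample has a decay exponent of at most $1/3$. The main tool is a nonperturbative golden-rule bound on the spin crossing a weak link, which needs only two-point functions as input.
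\end{abstract}
\maketitle

\section{Introduction}

An isolated interacting quantum system normally acts as its own heat bath. In a chain with conserved magnetization, the memory of a local spin then fades diffusively, as $t^{-1/2}$. Quenched disorder can slow this process down through rare bottlenecks~\cite{Agarwal15,Nahum18}, or stop it in a many-body localized phase~\cite{Abanin19}.

Nonabelian symmetries are expected to forbid the second possibility~\cite{Potter16,Protopopov17}, and what happens instead is still debated. Siegl and Schliemann~\cite{Siegl22} analyzed the level statistics of exchange-disordered SU(2)-invariant chains of up to $18$ spins. They found an ``incompletely many-body localized'' phase for disorder strengths $b\gtrsim J$. Later numerical studies also found intermediate behavior~\cite{Gao24,Giri25}, while Refs.~\cite{Protopopov20,Saraidaris23} regard it as a finite-size regime. An approximate real-space renormalization predicts anomalous diffusion at strong disorder~\cite{Agarwal15b}. For classical spins with uniformly distributed couplings, Ref.~\cite{McRoberts23} found only a logarithmic correction to diffusion.

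Rigorous results have not settled whether this model is diffusive. The weak-link Lieb--Robinson bounds of Baldwin {\em et al.}~\cite{Baldwin22} exclude only ballistic motion for a uniform distribution. The proofs of subdiffusion in Refs.~\cite{DeRoeck20,DeRoeck24} rely on localized stretches of the chain, which SU(2) symmetry is expected to destroy.

Here we prove that the anomaly at $b\geq J$ survives the thermodynamic limit, in the form of slow spin relaxation with explicit exponents. The Hamiltonian is that of Ref.~\cite{Siegl22}, and we assume neither ergodicity nor localization. The argument is self-consistent: if spins relax quickly, weak links transmit very little spin, and this forces spins to relax slowly.

\section{Model and Methods}

The Hamiltonian is
\begin{equation}
 H=\sum_i J_i\,\vec S_i\cdot\vec S_{i+1}\,,\label{ham}
\end{equation}
with arbitrary spin length $S\geq1/2$ and independent couplings $J_i$ uniform in $[J-b,J+b]$. Throughout, $b\geq J\geq0$, and we choose units with $b=1$. The probability of a weak link, $p(\epsilon)=\Prob(|J_i|\leq\epsilon)$, is continuous and obeys
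\begin{equation}
 \epsilon/2\leq p(\epsilon)\leq\epsilon\,,\qquad 0<\epsilon\leq1\,.\label{pweak}
\end{equation}

We work at infinite temperature. The normalized trace is $\tr$, the operator norm is $\|A\|$, and $\|A\|_q=(\tr|A|^q)^{1/q}$. We put $\sigma=\tr(S^z)^2=S(S+1)/3$ and write $\U_t(A)=e^{\rmi Ht}Ae^{-\rmi Ht}$. The evolution with bond $i$ removed is $\U^{(i)}_t$. Since the couplings are bounded, these evolutions converge in norm on local operators as the chain length $N\to\infty$~\cite{Bratteli}. This limit is always taken first.

Our main observable is the autocorrelation of the end spin of the half-infinite chain,
\begin{equation}
 \Ce(t)=\sigma^{-1}\tr\big[\U^{(0)}_t(S^z_1)\,S^z_1\big]\,.
\end{equation}
It is real and even, satisfies $|\Ce|\leq1$, and depends on the sample $(J_1,J_2,\dots)$. Its disorder average is $\bCe=\E\,\Ce$. In the bulk we use the doubly time-averaged autocorrelation
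\begin{equation}
 M(T)=\frac{1}{\sigma}\,\E\,\Big\|\frac1T\int_0^T\U_t(S^z_0)\,dt\Big\|_2^2\,.
\end{equation}
Normal diffusion would give $\Ce(t)\sim t^{-1/2}$ and $M(T)\sim T^{-1/2}$.

The spin current from site $i$ to site $i+1$ is $j_i=J_i(\vec S_i\times\vec S_{i+1})^z$. We denote the spin transferred across this bond, in the full chain and with another bond $h$ removed, by
\begin{equation}
 Q_i(t)=\int_0^t\U_s(j_i)\,ds\,,\qquad Q^{(h)}_i(t)=\int_0^t\U^{(h)}_s(j_i)\,ds\,.
\end{equation}
First-order perturbation theory in $J_i$ involves
\begin{equation}
 X_i(t)=\int_0^t\U^{(i)}_s\big(J_i\vec S_i\cdot\vec S_{i+1}\big)\,ds\,,\qquad
 Y_i(t)=\int_0^t\U^{(i)}_s(j_i)\,ds\,.
\end{equation}
Removing bond $i$ leaves two half-infinite chains with the independent samples $(J_{i-1},J_{i-2},\dots)$ and $(J_{i+1},J_{i+2},\dots)$. Let $C_L$ and $C_R$ be their end-spin autocorrelations. The trace factorizes, and by rotational invariance different spin components are uncorrelated. Therefore
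\begin{equation}
 \|X_i(t)\|_2^2=\tfrac32\|Y_i(t)\|_2^2
 =3\sigma^2J_i^2\int_0^t\!\!\int_0^t C_L(s-s')\,C_R(s-s')\,ds\,ds'\,.\label{golden}
\end{equation}
This is the golden-rule transition probability. We will need it at times $t\gg1/|J_i|$, where norm estimates on the Dyson series are useless and nothing is known about higher correlation functions. The following lemma shows that Eq.~(\ref{golden}) alone controls the exact transfer.

Fix $\beta\in(1/2,1)$, $A_0>0$ and a time $\tau>0$, and let $t_k=2^{-k}\tau$. We call bond $i$ a {\em barrier} if
\begin{equation}
 \|X_i(t_k)\|_2\leq A_0\,2^{-\beta k}\qquad\text{for all }k=0,1,2,\dots\label{barrier}
\end{equation}

\begin{lemma}\label{lem}
If $i$ is a barrier, then for all $t>0$
\begin{equation}
 \|Q_i(t)\|_1\leq A_1\max\big\{(t/\tau)^\beta,\;t/\tau\big\}\,,\label{transfer}
\end{equation}
where $A_1$ depends only on $A_0$ and $\beta$. The same bound holds for $Q_i^{(h)}(t)$ if $h\neq i$ is also a barrier.
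\end{lemma}

The lemma is derived in Appendix~\ref{appA}. The proof adapts the dyadic sewing argument of rough path theory~\cite{Lyons98,Feyel08}. It uses the trace norm because a commutator is bounded there by a product of two $2$-norms, which Eq.~(\ref{golden}) provides.

\section{Results}

\begin{theorem}\label{thm1}
Let $b\geq J$, and let $a_*=(5-\sqrt{17})/2\approx0.438$.

(i) For every $a>a_*$,
\begin{equation}
 \limsup_{t\to\infty}\,t^a|\bCe(t)|=\infty\,,\qquad\text{and}\qquad
 \limsup_{t\to\infty}\,t^a|\Ce(t)|=\infty\quad\text{almost surely.}
\end{equation}

(ii) For every $\delta>0$ and all sufficiently large $T$,
\begin{equation}
 \int_0^T\bCe(t)^2\,dt\geq T^{1/9-\delta}\,.\label{alltimes}
\end{equation}
The same inequality holds for $\Ce$ with a probability tending to one as $T\to\infty$.
\end{theorem}

For a diffusive chain the integral in Eq.~(\ref{alltimes}) would grow only as $\ln T$. Diffusion is thus violated by a power of time, and the violation is not caused by rare samples. In particular, no finite-size scaling bound $|\bCe(t)|\leq B(t^{-1/2}+1/N)$ can hold uniformly in $N$. The law $t^{-1/2}\ln t$, found in the bulk of the classical chain~\cite{McRoberts23}, is also excluded for the end spin at every finite $S$.

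\begin{theorem}\label{thm2}
Let $b\geq J$ and $0<a<1/2$. Suppose that $\bCe(t)=O(t^{-a})$, or that $\Ce(t)=O(t^{-a})$ with nonzero probability. Then there is a $c>0$ such that for all sufficiently large $T$
\begin{equation}
 M(T)\geq c\,T^{-1/z(a)}\,,\qquad z(a)=\frac12+\frac1{1-a}\,.\label{za}
\end{equation}
\end{theorem}

Since $z(a)>2$ for $a>1/3$, only two possibilities remain. Either the bulk is subdiffusive, or in almost every sample the end spin fails to decay as $O(t^{-a})$ for every $a>1/3$. If end and bulk decay with a common power $t^{-1/z}$, as in the usual scaling picture, then
\begin{equation}
 z\geq\frac{1}{a_*}=\frac{5+\sqrt{17}}{4}\approx2.28\,.
\end{equation}

Both theorems are proved in Appendices~\ref{appB} and~\ref{appC}. The exponents arise from the familiar bottleneck picture~\cite{Agarwal15,Nahum18} as follows. Suppose that end spins decay as $t^{-a}$. By Eq.~(\ref{golden}) a link of strength $\epsilon$ is then a barrier with $\tau\sim\epsilon^{-1/(1-a)}$, and by Lemma~\ref{lem} it passes at most of order one unit of spin per time $\tau$. Such links cut the chain into blocks of length $\ell\sim1/\epsilon$. The magnetization of a block is of order $\sqrt\ell$, so it survives until $T\sim\tau\sqrt\ell\sim\ell^{z(a)}$. A Mazur-type inequality~\cite{Mazur69} then keeps the autocorrelation above $1/\ell\sim T^{-1/z(a)}$. This is compatible with the assumed decay only if $a\,z(a)\leq1$, that is, $a\leq a_*$. The plain norm bound $\|j_i\|=O(\epsilon)$ corresponds to $a=0$ and gives only $z=3/2$, so Lemma~\ref{lem} is what carries the argument past diffusion.

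In Ref.~\cite{Siegl22} weak links were set aside because the weakest one, of order $1/N$, is large compared with the level spacing. That comparison concerns the fragmentation of the spectrum. Our results show that weak links suffice to make relaxation anomalous even so. They appear precisely at $b=J$, close to the numerically observed transition.

The uniform distribution enters only through Eq.~(\ref{pweak}). For any bounded, independent and identically distributed couplings with $p(\epsilon)$ of order $\epsilon^\alpha$, Theorem~\ref{thm2} holds with
\begin{equation}
 z(a)=\frac12+\frac{1}{\alpha(1-a)}\,.\label{zalpha}
\end{equation}
For $\alpha<4/3$, Theorem~\ref{thm1}(i) holds with $a_*=\big(2+3\alpha-\sqrt{4+12\alpha+\alpha^2}\,\big)/(2\alpha)<1/2$. This includes the power-law distributions with $\alpha\leq1$ studied in Refs.~\cite{Protopopov20,Saraidaris23}.

We close with an elementary companion statement on heat transport for uniform couplings. Couple the two end spins of an open chain of $N$ spins to arbitrary finite baths. Following Ref.~\cite{DeRoeck24}, let $\mathcal J_N$ be the modulus of the time-averaged heat current through the middle of the chain, maximized over baths and initial states before the long-time limit superior is taken. As shown in Appendix~\ref{appD}, for $b\geq J$
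\begin{equation}
 \E\,\mathcal J_N=O\big(1/(N\ln N)\big)\,,\label{heat}
\end{equation}
whereas Fourier's law would give a current of order $1/N$.

\section{Summary and outlook}

We have proved that the exchange-disordered Heisenberg chain does not show normal spin diffusion for any $b\geq J$. The statement holds in the thermodynamic limit, for every spin length and for almost every sample. The distinction from the conventional diffusive phase, suggested in Ref.~\cite{Siegl22} by data on short chains, therefore cannot be entirely a finite-size effect.

Our results are lower bounds on the memory of a spin. They do not determine the limit of the consecutive-gap ratio or of its sample-to-sample variance, and they are compatible with eventual thermalization~\cite{Protopopov20}. They do not prove that the autocorrelation decays at all, and they say nothing about $b<J$. The unconditional bound on spin relaxation concerns the end spin. Removing the hypothesis from the bulk bound of Theorem~\ref{thm2} and finding the optimal exponent are the natural next steps.

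\appendix

\section{Derivation of the Golden-Rule Bound}\label{appA}

All operator relations below hold for finite chains and pass to the limit $N\to\infty$ in norm. We use $\|AB\|_1\leq\|A\|_2\|B\|_2$, $\|A\|_1\leq\|A\|_2$ and $\|A\|_2^2\leq\|A\|\,\|A\|_1$, as well as the invariance of the norms under unitaries and under time evolution. For Hermitian $A$ and $B$, Duhamel's formula gives $\|e^{\rmi A}-e^{\rmi B}\|_q\leq\|A-B\|_q$. We also need the standard Trotter estimate
\begin{equation}
 \big\|e^{-\rmi A}e^{-\rmi B}-e^{-\rmi(A+B)}\big\|_1\leq\tfrac12\|[A,B]\|_1\leq\|A\|_2\|B\|_2\,.\label{trotter}
\end{equation}
It follows by differentiating $e^{\rmi u(A+B)}e^{-\rmi uA}e^{-\rmi uB}$ for $0\leq u\leq1$. The derivative has trace norm $\|[B,e^{-\rmi uA}]\|_1\leq u\|[A,B]\|_1$.

In this appendix $x\lesssim y$ means $x\leq{\rm const}\cdot y$, with a constant depending only on $A_0$ and $\beta$. Since $2\beta>1$, iteration shows that for a nonnegative sequence $d_k$
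\begin{equation}
 d_k\leq2d_{k+1}+B\,2^{-2\beta k}\ \text{ and }\ 2^kd_k\to0
 \qquad\Longrightarrow\qquad d_k\leq\frac{B\,2^{-2\beta k}}{1-2^{1-2\beta}}\,.\label{sew}
\end{equation}

{\em Step 1: the interaction picture.} Let $h$ be a barrier. Write $V=J_h\vec S_h\cdot\vec S_{h+1}$, $X=X_h$, $\U'=\U^{(h)}$ and $W(t)=e^{\rmi(H-V)t}e^{-\rmi Ht}$. Then
\begin{equation}
 \dot W=-\rmi\,\U'_t(V)\,W\,,\qquad \U_t(A)=W(t)^\dagger\,\U'_t(A)\,W(t)\,,
\end{equation}
and
\begin{equation}
 W(2t)=\U'_t\big(W(t)\big)\,W(t)\,,\qquad X(2t)=\U'_t\big(X(t)\big)+X(t)\,.\label{cocycle}
\end{equation}
Put $d_k=\|W(t_k)-e^{-\rmi X(t_k)}\|_1$. In Eq.~(\ref{cocycle}) we replace each factor $W$ by $e^{-\rmi X}$ and then apply Eq.~(\ref{trotter}). This gives
\begin{equation}
 d_k\leq2d_{k+1}+\|X(t_{k+1})\|_2^2\,.
\end{equation}
Both $W(t)$ and $e^{-\rmi X(t)}$ equal $1-\rmi X(t)+O(t^2)$, so $2^kd_k\to0$. Equations~(\ref{barrier}) and~(\ref{sew}) yield $d_k\lesssim2^{-2\beta k}$. A difference of two unitaries has operator norm at most $2$, and hence
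\begin{equation}
 \|W(t_k)-1\|_2\leq\sqrt{2d_k}+\|X(t_k)\|_2\lesssim2^{-\beta k}\,.\label{echo}
\end{equation}

{\em Step 2: inserting or removing a barrier.} For a local operator $A$ let $I(t)=\int_0^t\U_s(A)\,ds$ and $I'(t)=\int_0^t\U'_s(A)\,ds$. We call such an integral {\em regular} if its value at each $t_k$ can be written as $B_k+R_k$ with
\begin{equation}
 \|B_k\|_2\lesssim2^{-\beta k}\,,\qquad\|R_k\|_1\lesssim2^{-2\beta k}\,.\label{regular}
\end{equation}
We claim that $I$ is regular if and only if $I'$ is. The difference $\Delta=I-I'$ is $O(t^2)$ as $t\to0$ and satisfies
\begin{align}
 \Delta(2t)&=\Delta(t)+\U_t\big(\Delta(t)\big)+(\U_t-\U'_t)\big(I'(t)\big)\label{del1}\\
 &=\Delta(t)+\U'_t\big(\Delta(t)\big)+(\U_t-\U'_t)\big(I(t)\big)\,.\label{del2}
\end{align}
For any decomposition~(\ref{regular}), Eq.~(\ref{echo}) implies
\begin{equation}
 \big\|(\U_{t_k}-\U'_{t_k})(B_k+R_k)\big\|_1\leq2\|W(t_k)-1\|_2\,\|B_k\|_2+2\|R_k\|_1\lesssim2^{-2\beta k}\,.
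\end{equation}
We use Eq.~(\ref{del1}) if $I'$ is regular and Eq.~(\ref{del2}) if $I$ is. In both cases Eq.~(\ref{sew}) gives $\|\Delta(t_k)\|_1\lesssim2^{-2\beta k}$. Thus $\Delta(t_k)$ can be absorbed into $R_k$, which proves the claim.

{\em Step 3: conclusion.} If $i$ is a barrier, $Y_i$ is regular with $R_k=0$, by Eqs.~(\ref{golden}) and~(\ref{barrier}). Step 2 with $h=i$ and $A=j_i$ shows that $Q_i$ is regular. Applying Step 2 once more, now to another barrier $h$, shows that $Q_i^{(h)}$ is regular.

Let $Q$ be either $Q_i$ or $Q_i^{(h)}$. Regularity gives $\|Q(t_k)\|_1\lesssim2^{-\beta k}$. The function $t\mapsto\|Q(t)\|_1$ is continuous and subadditive. For $t\leq\tau$ the binary expansion of $t/\tau$ therefore gives $\|Q(t)\|_1\lesssim(t/\tau)^\beta$. For $t>\tau$ we split $[0,t]$ into $\lceil t/\tau\rceil$ intervals of length at most $\tau$. This proves Lemma~\ref{lem}.\qed

\section{Derivation of the Bounds on the Autocorrelations}\label{appB}

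Fix $0<a<1/2$ and $0<\pi_0\leq1$. From now on the constants implied by $\lesssim$ and $\asymp$ depend only on $S$, $a$ and $\pi_0$. For a measurable set $\cE$ of samples of the half-infinite chain, let $\bar C_\cE(t)=\E[\Ce(t)\,|\,\cE]$.

\begin{proposition}\label{prop}
There are constants $p_0,\eta>0$, depending only on $S$, $a$ and $\pi_0$, with the following property. Let $\Prob(\cE)\geq\pi_0$, $K\geq1$, $\epsilon>0$ and $0<p=p(\epsilon)\leq p_0$. Set
\begin{equation}
 \tau=(K\epsilon^2)^{-1/(2-2a)}\,,\qquad T=\tau/\sqrt p\,,\label{scales}
\end{equation}
and assume that
\begin{equation}
 \int_0^t\bar C_\cE(s)^2\,ds\leq K\,t^{1-2a}\qquad\text{for all }0<t\leq T\,.\label{hyp}
\end{equation}
Then
\begin{equation}
 \text{(a)}\quad p\lesssim\sqrt K\,T^{-a}\,,\qquad\qquad
 \text{(b)}\quad M(T')\gtrsim p\ \text{ for all }0<T'\leq\eta T\,.
\end{equation}
\end{proposition}

{\em Good bonds.} Take $\beta=3/4-a/2$, so that $1/2<\beta<1-a$. We call bond $i$ a {\em candidate} if $|J_i|\leq\epsilon$ and both samples $(J_{i-1},J_{i-2},\dots)$ and $(J_{i+1},J_{i+2},\dots)$ lie in $\cE$. These three conditions are independent. Equations~(\ref{golden}), (\ref{scales}) and~(\ref{hyp}) therefore give
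\begin{equation}
 \E\big[\|X_i(t_k)\|_2^2\,\big|\,\text{candidate}\big]
 \leq6\sigma^2\epsilon^2\,t_k\int_0^{t_k}\bar C_\cE(s)^2\,ds\leq6\sigma^2\,2^{-2(1-a)k}\,.
\end{equation}
By Markov's inequality, a candidate fails to be a barrier with probability at most $6\sigma^2A_0^{-2}\sum_{k\geq0}2^{-2(1-a-\beta)k}$. We fix $A_0$ so that this equals $1/2$, and call a candidate {\em good} if it is a barrier. The good bonds form a translation-invariant random set, whose density $\lambda$ obeys
\begin{equation}
 \tfrac12\pi_0^2\,p\leq\lambda\leq p\,.\label{density}
\end{equation}

{\em Proof of (a).} Let $\ell=\lceil2/\lambda\rceil$. Let $\mathcal G$ be the event that bond $0$ is good and that some bond $n\in\{1,\dots,\ell\}$ is good as well. The events ``$i$ is good and $i+1,\dots,i+\ell$ are not'' are disjoint for $i=1,\dots,\ell$, and they are equally likely. Hence
\begin{equation}
 \Prob(\mathcal G)\geq\lambda-1/\ell\geq\lambda/2\,.\label{pG}
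\end{equation}

Fix a realization in $\mathcal G$ and such a bond $n$. Define
\begin{equation}
 m=\sum_{l=1}^nS^z_l\,,\qquad F=e^{\rmi\phi m}\,,\qquad\phi=(\sigma\ell)^{-1/2}\asymp\sqrt p\,.
\end{equation}
We take $p_0$ so small that $\phi S\leq1$. The bounds $x\sin x\geq x^2/2$ and $\cos x\geq1-x^2/2$ for $|x|\leq1$ give
\begin{equation}
 |\tr(S_1^zF)|=\tr(S^z\sin\phi S^z)\,(\tr\cos\phi S^z)^{n-1}
 \geq\frac{\phi\sigma}{2}\Big(1-\frac{1}{2\ell}\Big)^{n-1}\geq\frac{\phi\sigma}{4}\,.\label{overlap}
\end{equation}
With bond $0$ removed, the continuity equation reads $\U^{(0)}_t(m)-m=-Q_n^{(0)}(t)$. Both $0$ and $n$ are barriers of the uncut chain, so the second statement of Lemma~\ref{lem} applies. For $t\leq T$ it gives
\begin{equation}
 \|\U^{(0)}_t(F)-F\|_2^2\leq2\phi\,\|Q_n^{(0)}(t)\|_1
 \lesssim\sqrt p\,\max\{(t/\tau)^\beta,t/\tau\}\leq(t/T)^\beta\,.\label{slowF}
\end{equation}
For $t>T$ the left-hand side is at most $4$.

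The evolution $\U^{(0)}_t$ is a unitary group for the scalar product $\tr(A^\dagger B)$. Let $\mu$ and $\nu$ be the spectral measures of $S^z_1$ and $F$ for this group. Then $\sigma\Ce(t)=\int e^{\rmi\omega t}d\mu(\omega)$, the total mass of $\nu$ is one, and $\|\U^{(0)}_t(F)-F\|_2^2=2\int(1-\cos\omega t)\,d\nu(\omega)$. From $\int_0^\infty(1-\cos\omega t)\,t^{-3/2}dt=\sqrt{2\pi|\omega|}$, Eq.~(\ref{slowF}) and $\beta>1/2$ we obtain
\begin{equation}
 \int|\omega T|^{1/2}d\nu(\omega)\lesssim\sqrt T\int_0^\infty\min\{(t/T)^\beta,1\}\,t^{-3/2}dt\lesssim1\,.
\end{equation}
Put $\psi(\omega)=(1+|\omega T|^{1/2})^{-1}$. Equation~(\ref{overlap}) and the Cauchy--Schwarz inequality now show that on $\mathcal G$
\begin{equation}
 p\lesssim|\tr(S^z_1F)|^2\leq\int\psi\,d\mu\int\psi^{-1}d\nu\lesssim\int\psi\,d\mu\,.\label{mazur}
\end{equation}

The measure $\mu$ depends only on $(J_1,J_2,\dots)$. Let $\bar\mu$ be its average conditioned on $\cE$. On $\mathcal G$ we have $|J_0|\leq\epsilon$ and $(J_1,J_2,\dots)\in\cE$. Since $J_0$ is independent of this sample, integrating Eq.~(\ref{mazur}) over $\mathcal G$ gives $p\,\Prob(\mathcal G)\lesssim p\int\psi\,d\bar\mu$. By Eqs.~(\ref{density}) and~(\ref{pG}),
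\begin{equation}
 p\lesssim\int\psi\,d\bar\mu\,.
\end{equation}

It remains to bound this integral. The Fej\'er kernel $2u\int_0^{1/u}(1-ut)\cos(\omega t)\,dt$ is nonnegative, and it exceeds $1/2$ for $|\omega|\leq u$. For $u\geq1/T$, the Cauchy--Schwarz inequality and Eq.~(\ref{hyp}) therefore give
\begin{equation}
 \bar\mu([-u,u])\leq4\sigma u\int_0^{1/u}|\bar C_\cE(t)|\,dt\leq4\sigma\sqrt K\,u^a\,.
\end{equation}
Since $\psi(\omega)>s$ implies $|\omega|<1/(s^2T)$, and since $2a<1$,
\begin{equation}
 \int\psi\,d\bar\mu=\int_0^1\bar\mu(\{\psi>s\})\,ds\leq\frac{4\sigma}{1-2a}\sqrt K\,T^{-a}\,.
\end{equation}
This proves (a).

{\em Proof of (b).} Let $\ell'=\lfloor\lambda/(2p^2)\rfloor$, so that $\ell'\asymp1/p$ for small $p_0$. We call a good bond $i$ {\em isolated} if $|J_l|>\epsilon$ for $i<l\leq i+\ell'$. The density of isolated good bonds is at least $\lambda-\ell'p^2\geq\lambda/2$.

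Let $i$ be such a bond and $h$ the next good bond to its right. The block between them has $n=h-i>\ell'$ sites and magnetization $m=\sum_{l=i+1}^hS^z_l$. We have $\tr m^2=n\sigma$. Because $\tr(S^z)^4\leq S^2\sigma\leq3\sigma^2$, we also have $\tr m^4\leq3n^2\sigma^2$. H\"older's inequality gives
\begin{equation}
 \|m\|_1\geq\|m\|_2^3/\|m\|_4^2\geq\sqrt{n\sigma/3}\gtrsim p^{-1/2}\,.
\end{equation}
On the other hand, $\U_t(m)-m=Q_i(t)-Q_h(t)$. By Lemma~\ref{lem} its trace norm is at most $2A_1(1+\eta p^{-1/2})$ for $t\leq\eta T$. We choose $\eta$ and $p_0$ so small that this is at most $\|m\|_1/2$.

Let a hat denote the time average of $\U_t(\cdot)$ over $[0,T']$. Then $\|\hat m\|_2\geq\|\hat m\|_1\geq\|m\|_1/2$, and hence
\begin{equation}
 \sum_{l=i+1}^h\|\hat S^z_l\|_2^2\geq\frac{\|\hat m\|_2^2}{n}\geq\frac{\sigma}{12}\,.
\end{equation}
Consider a window of $L$ sites. All but at most one of its isolated good bonds start a block contained in the window, and these blocks are disjoint. Taking expectations,
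\begin{equation}
 L\sigma M(T')\geq\frac{\sigma}{12}\Big[\frac{(L-1)\lambda}{2}-1\Big]\,.
\end{equation}
Letting $L\to\infty$ gives $M(T')\geq\lambda/24\gtrsim p$, which proves (b).\qed

\section{Derivation of Theorems 1 and 2}\label{appC}

Let $K\geq1$. The time $\tau/\sqrt p$ in Eq.~(\ref{scales}) is continuous in $\epsilon$, is at most $\sqrt2$ at $\epsilon=1$, and diverges as $\epsilon\to0$. It therefore takes any prescribed large value $T$. Using Eq.~(\ref{pweak}) and $(2-2a)z(a)=3-a$, we find for this choice of $\epsilon$
\begin{equation}
 p\asymp K^{-1/(3-a)}\,T^{-1/z(a)}\,.\label{pT}
\end{equation}
In particular $p\leq p_0$ for large $T$, uniformly in $K$. Inserting Eq.~(\ref{pT}) into Proposition~\ref{prop}(a) shows that Eq.~(\ref{hyp}) can hold at large $T$ only if
\begin{equation}
 K\gtrsim T^{\theta(a)}\,,\qquad\theta(a)=\frac{2(5a-a^2-2)}{5-a}\,.\label{theta}
\end{equation}
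The exponent $\theta(a)$ is positive for $a_*<a<1/2$, and it tends to $1/9$ as $a\to1/2$.

{\em Theorem~\ref{thm1}(i).} It suffices to treat $a_*<a<1/2$. If the first assertion fails, let $\cE$ be the set of all samples. If the second fails, let $\cE=\{\sup_{t>0}t^a|\Ce(t)|\leq B\}$, which has positive probability for some $B$. In both cases $|\bar C_\cE(t)|\leq Bt^{-a}$ for some $B$ and all $t>0$. Thus Eq.~(\ref{hyp}) holds for every $T$ with the fixed constant $K=\max\{1,B^2/(1-2a)\}$. This contradicts Eq.~(\ref{theta}).

{\em Theorem~\ref{thm1}(ii).} We may assume $\delta<1/9$. Choose $a<1/2$ with $\theta(a)>1/9-\delta$. Since $|\bar C_\cE|\leq1$, Eq.~(\ref{hyp}) always holds with $K=\max\{1,\int_0^T\bar C_\cE^2\,dt\}$. Taking for $\cE$ the set of all samples, Eq.~(\ref{theta}) gives Eq.~(\ref{alltimes}). Next take $\cE=\{\int_0^T\Ce^2\,dt<T^{1/9-\delta}\}$. Jensen's inequality gives $K\leq T^{1/9-\delta}$, so $\Prob(\cE)\geq\pi_0$ contradicts Eq.~(\ref{theta}) for large $T$. As $\pi_0>0$ is arbitrary, $\Prob(\cE)\to0$.

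{\em Theorem~\ref{thm2}.} As in the proof of Theorem~\ref{thm1}(i), the hypothesis provides a set $\cE$ and a fixed $K$ for which Eq.~(\ref{hyp}) holds at all times. Proposition~\ref{prop}(b) and Eq.~(\ref{pT}) then give Eq.~(\ref{za}).

{\em Other distributions.} The proof of Proposition~\ref{prop} uses only that the couplings are bounded, independent and identically distributed. If $p(\epsilon)$ is of order $\epsilon^\alpha$ and $K$ is fixed, then $T$ is of order $p^{-z(a)}$, with $z(a)$ from Eq.~(\ref{zalpha}). Letting $\epsilon\to0$, part (a) forces $a\,z(a)\leq1$ and part (b) gives the bulk bound. The smaller root of $a\,z(a)=1$ is the value of $a_*$ quoted in the text.\qed

\section{Derivation of the Bound on the Heat Current}\label{appD}

Let $h_i=J_i\vec S_i\cdot\vec S_{i+1}$. The heat current at site $i$, for $2\leq i\leq N-1$, is $\rmi[h_{i-1},h_i]$. Its norm is at most $2S^2(S+1)^2|J_{i-1}J_i|$. The difference of the currents at two sites is the time derivative of the energy between them, whose norm is $O(N)$. Their averages over a time $T$ thus differ by $O(N/T)$, uniformly in the baths and the state. Hence
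\begin{equation}
 \mathcal J_N\leq2S^2(S+1)^2\min_i|J_{i-1}J_i|\,.
\end{equation}
The variable $|J_i|\leq2$ has density at least $1/2$ on $[0,1]$. Therefore $\Prob(|J_1J_2|\leq y)\geq(y/4)\ln(1/y)$ for $0<y\leq1$. For $N\geq6$ there are at least $N/3$ disjoint pairs of adjacent bonds, so that
\begin{equation}
 \Prob\big(\min_i|J_{i-1}J_i|>y\big)\leq e^{-yN\ln N/24}\qquad\text{for }y\leq N^{-1/2}\,.
\end{equation}
Integrating over $y$ bounds the mean of the minimum by $24/(N\ln N)+4e^{-\sqrt N\ln N/24}$, which gives Eq.~(\ref{heat}).\qed

\end{document}
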